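\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title{Exact weak-noise correction to the blueshift of an exciton-polariton condensate with a dynamical reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise moves the emission frequency of a driven-dissipative condensate away from its mean-field value. The available expression for this correction, due to Helluin, Canet and Minguzzi, uses an instantaneous and linearized reservoir. We obtain the complete correction at first order in the noise strength $\sigma$, for any reservoir lifetime, system size and dimension. It contains terms that are not proportional to the Kardar-Parisi-Zhang (KPZ) non-linearity. For negative mass and repulsive interactions, it is strictly positive where this non-linearity vanishes. We then prove that the formula is asymptotically exact for the non-linear stochastic dynamics on a lattice. With high probability no defect forms, and the phase at every site drifts at the predicted rate, for sizes and times up to a stretched exponential in $1/\sigma$. In one dimension, this range extends far beyond the KPZ crossover scales. The result reproduces the ratio of blueshift correction to depletion in published simulations, while both absolute values differ from these simulations by a common factor close to two.
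\end{abstract}

\maketitle

\section{Introduction}

Under incoherent pumping, microcavity exciton-polaritons condense into a steady state in which gain from an excitonic reservoir balances photon loss \cite{Kasprzak,WC}. The long-wavelength phase of this state obeys the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ,Altman,Ji}. The resulting scaling has been measured in one dimension (1D) \cite{Fontaine} and is now being explored in two and three dimensions \cite{Fontaine2,Cao}. The mean rotation rate of the phase, called the blueshift, plays the part of a chemical potential. Its fluctuation-induced part $\Omega_\infty$ is thus a non-equilibrium counterpart of the Lee-Huang-Yang correction \cite{LHY}.

Helluin, Canet and Minguzzi \cite{HCM} evaluated $\Omega_\infty$ by inserting Bogoliubov correlations into the averaged equations of motion, after eliminating the reservoir adiabatically. In 1D they found
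\begin{equation}
\Omega_{\rm B}=-\frac{\lambda D}{4\nu(\kappa_h^{-1}+\kappa_d^{-1})},
\label{eq:HCM}
\end{equation}
where $\nu,\lambda,D$ are the KPZ parameters and $\kappa_h^{-1},\kappa_d^{-1}$ are two microscopic lengths. To our knowledge, this is still the best analytical result. However, the simulations of Ref.~\cite{HCM} exceed it by a factor of about $3.5$, and they give a non-zero correction at $\lambda=0$. There is also a question of principle. The KPZ non-linearity is relevant in 1D, so that in a large system linearization fails at long times however weak the noise is. It is therefore not evident that a linearized calculation gives even the leading order of $\Omega_\infty$.

This work has two main results. The first is the complete $O(\sigma)$ correction for the model with a dynamical reservoir, Eqs.~\eqref{eq:main} and \eqref{eq:W}. It reduces to Eq.~\eqref{eq:HCM} for an infinite system with an instantaneous reservoir and no polariton-polariton interaction. The second is a theorem stating that the non-linear dynamics follows this formula, with an error that is $o(\sigma)$ uniformly up to stretched-exponential sizes and times. The theorem assumes linear stability and a homogeneous initial state. The absence of defects and the reduction to a phase equation are both proved.

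Section~\ref{sec:model} introduces the model, derives an exact equation for the slow phase, and situates our approach. The correction is computed in Sec.~\ref{sec:bogo}, and its validity is established in Sec.~\ref{sec:proof}. Section~\ref{sec:comp} compares it with the data of Ref.~\cite{HCM}, and Sec.~\ref{sec:concl} concludes. Three auxiliary estimates and the results in higher dimensions are given in the appendices.

\section{Model and observables}
\label{sec:model}

\subsection{Condensate coupled to a reservoir}

We study the model of Refs.~\cite{WC,WS,HCM} on a periodic lattice of $L^d$ sites,
\begin{align}
\partial_t\Phi&=c\Delta\Phi+\tfrac12(Rn_R-\gamma_0)\Phi\nonumber\\
&\quad-i(g|\Phi|^2+2g_Rn_R)\Phi-i\xi,\label{eq:gpe}\\
\partial_tn_R&=P-(\gamma_R+R|\Phi|^2)n_R.\label{eq:res}
\end{align}
Here $c=a+ib$, where $a=\gamma_2/2>0$ describes the momentum-dependent loss and $b=\hbar/2m$. The Gaussian noise satisfies $\langle\xi\xi\rangle=0$ and $\langle\xi_x(t)\xi^*_y(t')\rangle=2\sigma\delta_{xy}\delta(t-t')$.

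The lattice spacing is the unit of length. We write $\nabla$ for the forward difference and $\Delta$ for the nearest-neighbor Laplacian, whose symbol is $-K$ with $K=\sum_j4\sin^2(k_j/2)$. Continuum expressions follow from $K\to k^2$.

For $P>P_{\rm th}=\gamma_0\gamma_R/R$, the mean-field state has density $n_0=\gamma_R(P/P_{\rm th}-1)/R$, reservoir density $\gamma_0/R$ and blueshift $\Omega_0=gn_0+2g_R\gamma_0/R$. We take it as the initial condition and define
\begin{gather}
\tau=\frac1{\gamma_R+Rn_0},\quad G=\gamma_0\Big(1-\frac{P_{\rm th}}P\Big),\quad s=\frac\sigma{n_0},\nonumber\\
\mu=gn_0,\quad \alpha=\frac{4g_R}R,\quad \beta=\frac{2\mu}G-\alpha .
\end{gather}
The response time of the reservoir is $\tau$. In the notation of Ref.~\cite{HCM}, $G=2g_in_0$ and $\beta=g_e/g_i$. The parameters in Eq.~\eqref{eq:HCM} are
\begin{gather}
\nu-\frac{i\lambda}2=(1-i\beta)c,\qquad D=\frac s2(1+\beta^2),\nonumber\\
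\kappa_h^2=G\nu/|c|^2,\qquad \kappa_d^2=G/\gamma_2 .
\label{eq:kpzpar}
\end{gather}

\subsection{Exact equation for the slow phase}

Let $\Phi=\sqrt{n_0}\,e^{-i\Omega_0t+w}$ with $w=u+i\theta$, and let $Rn_R=\gamma_0-2Gv$. The relative density fluctuation is $\rho=e^{2u}-1$. Our observables are the drift rate $-\theta(x,t)/t$ of the unwrapped phase, whose late-time value is $\Omega_\infty$, and the depletion, which is the average of $-n_0\rho$.

Since the logarithm is holomorphic and $\langle\xi\xi\rangle=0$, this change of variables produces no It\^o term. As long as $\Phi$ does not vanish,
\begin{align}
dw&=[c\Delta w+c\mathcal E-(1-i\alpha)Gv-i\mu\rho]dt+dM,\label{eq:w}\\
\tau\partial_tv&=\tfrac12\rho-v-(G/\gamma_0)\rho v,\label{eq:v}
\end{align}
where, with a sum over the neighbors of $x$,
\begin{equation}
\mathcal E_x=\sum_{y\sim x}\big[e^{w_y-w_x}-1-(w_y-w_x)\big].
\end{equation}
The noise is $dM=\sqrt s\,e^{-u}dB$, with $\sqrt\sigma\,dB=-ie^{i\Omega_0t-i\theta}\xi\,dt$. By L\'evy's characterization, the real and imaginary parts of the $B_x$ are independent standard Brownian motions.

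We now form the combinations
\begin{equation}
\Theta=\theta-\beta u+2\mu\tau v,\qquad \psi=u-G\tau v .
\end{equation}
Because $(\alpha+\beta)G=2\mu$, the terms proportional to $\rho$ and to $v$ cancel in the equation for $\Theta$. Without any approximation,
\begin{align}
d\Theta&=[\nu\Delta\theta-\tfrac\lambda2\Delta u+f]dt+dM_\Theta,\label{eq:Theta}\\
d\psi&=[\re(c\Delta w)+f'-\tfrac G2\rho]dt+\re\,dM,\label{eq:psi}
\end{align}
with $M_\Theta=\im[(1-i\beta)M]$ and
\begin{align}
f&=\im[(\nu-i\lambda/2)\mathcal E]-(2\mu G/\gamma_0)\rho v,\label{eq:f}\\
f'&=\re(c\mathcal E)+(G^2/\gamma_0)\rho v .
\end{align}

Both $f$ and $f'$ are local functions of $Y=(u,\nabla\theta,v)$ and start at second order. Their quadratic parts follow from $\mathcal E_x\to\frac12\sum_{y\sim x}(w_y-w_x)^2$ and $\rho\to2u$. We write them as symmetric bilinear forms $f_2(Y,Y)$ and $f_2'(Y,Y)$, and we define
\begin{equation}
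\Omega_1=-\langle f_2\rangle_0,\qquad \tilde n_1=-\frac{2n_0}G\langle f_2'\rangle_0,
\label{eq:def}
\end{equation}
where $\langle\cdot\rangle_0$ is the stationary average for the linearized dynamics of $Y$. Section~\ref{sec:proof} shows that these are the true leading-order blueshift correction and depletion.

\subsection{Connection with earlier work}

Evaluating quadratic terms with linearized correlations is the strategy of Ref.~\cite{HCM}, which builds on Ref.~\cite{CC}. The excitation spectrum with a dynamical reservoir goes back to Ref.~\cite{WC}. Bobrovska and Matuszewski \cite{BM} showed that adiabatic elimination can misrepresent the fluctuations, in particular when $|b|k^2\tau\gtrsim1$.

The noise-induced frequency shift of a limit cycle was identified in Ref.~\cite{YA}. Giacomin, Poquet and Shapira \cite{GPS} established it rigorously up to exponentially long times, and Ref.~\cite{Adams} treats reaction-diffusion systems on a fixed domain. These results concern a system of fixed size and rely on its spectral gap, which here closes as $L^{-2}$. Part (ii) of our theorem is an explicit instance of this theory. Part (i) lies outside it.

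For part (i) we combine supremum-norm estimates with the Cole-Hopf transformation, as was done for deterministic waves in Refs.~\cite{deRijk,dRvW}. We also need a gradient bound that grows only logarithmically in time. It is a viscous analog of the bound of Khanin, Khmelev and Sobolevskii on Lagrangian minimizers \cite{KKS}.

\section{Bogoliubov theory with a dynamical reservoir}
\label{sec:bogo}

\subsection{Linearized dynamics and equal-time spectra}

For each Fourier mode, Eqs.~\eqref{eq:w} and \eqref{eq:v} linearize to
\begin{align}
\partial_tw&=-cKw-(1-i\alpha)Gv-2i\mu u+\eta_1+i\eta_2,\nonumber\\
\tau\partial_tv&=u-v,
\label{eq:lin}
\end{align}
where $\eta_{1,2}$ are independent white noises of strength $s$. With $\partial_t\to z$ one has $u=(1+\tau z)v$, and Cramer's rule gives
\begin{align}
\mathcal P(z)v&=(z+aK)\eta_1+bK\eta_2,\nonumber\\
\mathcal P(z)\theta&=-[bK+\beta G+(bK+2\mu)\tau z]\eta_1\nonumber\\
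&\quad+[(z+aK)(1+\tau z)+G]\eta_2 .
\label{eq:cramer}
\end{align}
Here $\mathcal P(z)=\tau z^3+qz^2+p_1z+p_0$, with
\begin{align}
q&=1+2a\tau K,\qquad p_0=|c|^2K(K+\kappa_h^2),\nonumber\\
p_1&=G+2aK+\tau(|c|^2K^2+2\mu bK).
\end{align}
The Hurwitz determinant $H=qp_1-\tau p_0$ is
\begin{align}
H(K)&=G+[2a+G\tau(a+\alpha b)]K\nonumber\\
&\quad+4a\tau(a+\mu\tau b)K^2+2a\tau^2|c|^2K^3 .
\label{eq:H}
\end{align}
We assume throughout that the homogeneous state is linearly stable, in the sense that
\begin{equation}
\nu>0\quad\text{and}\quad H(K)>0\ \text{ for }0\le K\le4d .
\label{eq:stab}
\end{equation}
For continuum expressions we require $H>0$ for all $K\ge0$. By the Routh-Hurwitz criterion, every mode with $K>0$ is then damped.

For a stable cubic, the integrals $I_j=\int\frac{d\omega}{2\pi}\,\omega^{2j}|\mathcal P(i\omega)|^{-2}$ are $I_0=q/(2p_0H)$ and $I_1=1/(2H)$. Let $S_{v\theta}=\langle v_k\theta_{-k}\rangle_0$, and similarly for other pairs of fields. Equation~\eqref{eq:cramer} yields
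\begin{align*}
S_{vv}&=s\,[\,|c|^2K^2I_0+I_1],\\
S_{v\theta}&=s\,[\,G(b-\beta a)KI_0-2\tau(bK+\mu)I_1],
\end{align*}
that is,
\begin{align}
S_{vv}&=\frac s{2H}\Big[1+\frac{qK}{K+\kappa_h^2}\Big],\label{eq:Svv}\\
S_{v\theta}&=-\frac s{2H}\Big[\frac\lambda{2\nu}\,\frac{q\kappa_h^2}{K+\kappa_h^2}+2\tau(bK+\mu)\Big].\label{eq:Svt}
\end{align}

The other spectra follow from the stationarity of $\langle vv\rangle$, $\langle vw\rangle$ and $\langle ww\rangle$ under Eq.~\eqref{eq:lin}. The noise contributes to none of these three equations, which read
\begin{align*}
S_{uv}&=S_{vv},\\
S_{uw}&=S_{vw}+\tau[cKS_{vw}+(1+i\beta)GS_{vv}],\\
-cKS_{ww}&=(1-i\alpha)GS_{vw}+2i\mu S_{uw},
\end{align*}
with $S_{vw}=S_{vv}+iS_{v\theta}$. Hence $Q\equiv-cKS_{ww}$ is
\begin{align}
Q&=(1+i\beta)GS_{vw}\nonumber\\
&\quad+2i\mu\tau[cKS_{vw}+(1+i\beta)GS_{vv}].
\label{eq:Q}
\end{align}
At $k=0$ the pair $(u,v)$ evolves independently of $\theta$. It has $S_{uv}=S_{vv}=s/2G$, in agreement with Eq.~\eqref{eq:Svv}.

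\subsection{Blueshift correction and depletion}

The uniform mode does not contribute to gradients, so the quadratic part of $c\mathcal E$ has mean $-L^{-d}\sum_{k\ne0}Q$. A mode $k\neq0$ therefore contributes $W=\im[(1-i\beta)Q]+4\mu GS_{vv}/\gamma_0$ to $L^d\Omega_1$, while the uniform mode contributes $2\mu s/\gamma_0$. The limit of $W$ as $K\to0$ is $W(0)=2\mu s/\gamma_0-\lambda D/2\nu$. We obtain
\begin{equation}
\Omega_1=\frac1{L^d}\sum_kW(K)+\frac{\lambda D}{2\nu L^d},
\label{eq:main}
\end{equation}
where the sum includes $k=0$ and
\begin{align}
W&=\big[G(1+\beta^2)+\mu\tau\lambda K\big]S_{v\theta}\nonumber\\
&\quad+2\mu\big[\tau\nu K+\tau G(1+\beta^2)+2G/\gamma_0\big]S_{vv}.
\label{eq:W}
\end{align}
In the same way,
\begin{equation}
\frac{\tilde n_1}{n_0}=\frac1{L^d}\Big[\frac2G\sum_{k\ne0}\re\,Q-\frac{4G}{\gamma_0}\sum_kS_{vv}\Big].
\label{eq:depl}
\end{equation}

In the continuum, the sum \eqref{eq:main} has a closed form. Let $\kappa_0=\kappa_h$, and let $-\kappa_1^2,-\kappa_2^2,-\kappa_3^2$ be the roots of $H$, with $\re\,\kappa_j>0$. The rational function $W$ vanishes at infinity, so $W=\sum_{j=0}^3W_j/(K+\kappa_j^2)$, where the $W_j$ are its residues. Coinciding poles are handled by continuity. For a ring of length $L$,
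\begin{equation}
\Omega_1=\sum_{j=0}^3\frac{W_j}{2\kappa_j}\coth\frac{\kappa_jL}2+\frac{\lambda D}{2\nu L}.
\label{eq:closed}
\end{equation}
The last term is the Krug-Meakin finite-size correction \cite{KM}. Its coefficient is independent of $\tau$. Three consequences show how our result differs from Eq.~\eqref{eq:HCM}.

\emph{Instantaneous reservoir.} Setting $\tau=0$ in $W$, with $d=1$ and $L=\infty$, gives
\begin{equation}
\Omega_1=\Omega_{\rm B}+\frac{g\sigma}{\gamma_2}\Big(1-\frac{P_{\rm th}}P\Big)\Big(\frac1{\kappa_d}+\frac1{\kappa_h+\kappa_d}\Big).
\label{eq:adiab}
\end{equation}
The second term comes from the product $\rho v$ in Eq.~\eqref{eq:v}. It is lost when the reservoir equation is linearized before averaging, although it has the same order in $\sigma$ as $\Omega_{\rm B}$.

\emph{Slow approach to the adiabatic limit.} For $g=0$,
\begin{equation}
W=-\frac{DG}H\Big[\frac\lambda{2\nu}\,\frac{q\kappa_h^2}{K+\kappa_h^2}+2\tau bK\Big],
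\label{eq:g0}
\end{equation}
and $H=G+G\tau(a+\alpha b)K+2aK|1+c\tau K|^2$. Let $\tau\to0$ with the other parameters in Eq.~\eqref{eq:g0} fixed. Then $q/H=(G+2aK)^{-1}+O(\tau)$ uniformly in $K$, so the first term integrates to $\Omega_{\rm B}+O(\tau)$. In the second term, we rescale $k$ by $\tau^{-1/2}$ and use dominated convergence. For $d=1$ and $L=\infty$, this gives
\begin{equation}
\Omega_1=\Omega_{\rm B}-\frac{\hbar DG}{4m\gamma_2\,\re\sqrt c}\,\sqrt\tau+o(\sqrt\tau).
\label{eq:sqrt}
\end{equation}
The error of the adiabatic approximation is thus of order $\sqrt\tau$. It is carried by the modes with $|c|k^2\tau\sim1$, which the reservoir cannot follow.

\emph{Vanishing KPZ non-linearity.} At $\lambda=0$ one has $b=\beta a$, $\nu=a(1+\beta^2)$ and $\kappa_h^2=G/a$. Equation~\eqref{eq:W} becomes
\begin{equation}
W=\frac{2D\tau K}H\big[\mu a(1+q)-Gb\big]+\frac{4\mu G}{\gamma_0}S_{vv}.
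\label{eq:EW}
\end{equation}
For $m<0$ and $g\ge0$, this is positive for every $K>0$. Hence $\Omega_1>0$ at $\lambda=0$, in every dimension and for every $L\ge2$. By continuity, $\Omega_1$ stays positive for small $\lambda>0$, where Eq.~\eqref{eq:HCM} is negative. The sign of the correction is therefore not fixed by that of $\lambda$.

\section{Validity for the non-linear dynamics}
\label{sec:proof}

\subsection{Statement}

We measure time in units of $\gamma_0^{-1}$ and fix $d$ and all parameters except the noise, subject to Eq.~\eqref{eq:stab}. We fix $0<\epsilon<1/50$ and set $T=\exp(s^{-\epsilon})$. The norm $\|\cdot\|$ is the supremum over space, and an overline denotes the spatial average. The drift and depletion errors are
\begin{equation*}
e_\theta(t)=\|\theta(t)+\Omega_1t\|,\qquad e_n(t)=\Big|\frac1t\int_0^t\bar\rho\,dt'+\frac{\tilde n_1}{n_0}\Big| .
\end{equation*}

\medskip
\noindent\textbf{Theorem.} \emph{For small enough $s$, the solution of Eqs.~\eqref{eq:gpe} and \eqref{eq:res} started from the mean-field state has the following properties with probability at least $1-1/T$.}

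\emph{(i) Large systems. Let $\lambda\ne0$ and $s^{-2/5}\le L\le T$. For all $t\le T$ one has $\|Y(t)\|<s^{1/2-\epsilon}$, so that no defect occurs, and}
\begin{align}
e_\theta(t)&\le Cs^{1/10-3\epsilon}(1+st),\label{eq:thm1}\\
e_n(t)&\le Cs^{11/10-5\epsilon}\quad\text{if }t\ge1/s .\label{eq:thm2}
\end{align}
\emph{The constant $C$ and the threshold on $s$ do not depend on $L$. For $\lambda=0$, the same statements hold for $t\le1/s$.}

\emph{(ii) Fixed size. For fixed $L$ and any $\lambda$, one has $\|Y(t)\|<s^{1/2-\epsilon}$ for $t\le T$, and}
\begin{equation}
e_\theta(t)/t+e_n(t)\le C_Ls^{3/2-3\epsilon}\quad\text{for }s^{-2}\le t\le T .
\label{eq:thm3}
\end{equation}

Since $\Omega_1$ and $\tilde n_1$ are proportional to $s$, these errors are of higher order. In particular, Eq.~\eqref{eq:thm1} gives $-\theta(x,t)/t=\Omega_1+O(s^{11/10-3\epsilon})$ at every site for $1/s\le t\le T$. In 1D, the KPZ regime sets in at lengths $\nu^3/\lambda^2D\propto s^{-1}$ and times $\nu^5/\lambda^4D^2\propto s^{-2}$, both far below $T$. Some upper limit on size and time is needed for a defect-free statement, since defects are eventually activated at any noise level \cite{He}.

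The proof shows that the short wavelengths stay close to the linear theory. The long wavelengths need not do so, but they obey a Hamilton-Jacobi equation whose forcing is $o(s)$ once the mean drift is removed.

\subsection{Separation of scales and auxiliary estimates}

We consider case (i) first. The constants $C$ and $c_0>0$, and those implied by $O(\cdot)$, are independent of $s$, $L$ and $t$. We set
\begin{equation}
\ell=s^{-2/5},\quad\delta=s^{1/2-\epsilon},\quad\delta'=\ell\delta^2=s^{3/5-2\epsilon}.
\end{equation}
These scales satisfy $\delta'=o(\delta)$, $\delta\ell^{-1/2}\le\delta'$ and $\ell^{-3/2}\le\delta'$.

Let $t_*$ be the first time at which $\|Y\|=\delta$. For $t>t_*$, we extend $B$ by freezing $\theta$ in its definition, and we extend $M$ by setting $u=0$. With $X=(u,\theta,v)$ and $Y=\mathcal DX$, Eqs.~\eqref{eq:w} and \eqref{eq:v} take the form
\begin{equation}
dX=(-AX+N)dt+dM,\qquad\|N\|\le C\delta^2,
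\label{eq:X}
\end{equation}
for $t\le t_*$. Here $-A$ is the linear operator of Eq.~\eqref{eq:lin}, and $M$ is identified with $(\re M,\im M,0)$. We write $\mathcal G_t=\mathcal De^{-tA}$ and $M^0=\sqrt sB$.

Let $\varphi$ be a smooth even function with $0\le\varphi\le1$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. For $j=0,1,2$, let $\Pi_j$ be the filter with symbol $\varphi(\ell k/4^j)$. Its kernel is a smooth, rapidly decaying function of $x/\ell$ with unit sum. Hence $\Pi_j$ is bounded in supremum norm, and $\|(1-\Pi_j)\theta\|\le C\ell\|\nabla\theta\|$.

A filtered field is a trigonometric polynomial, which we regard as a function of $x\in\mathbb R^d$. By the same kernel bounds, its suprema over $\mathbb R^d$ and over the lattice are comparable, and each derivative or lattice difference brings a factor $C/\ell$. We denote the continuum gradient and Laplacian by $\partial$ and $\partial^2$. Expanding the symbols shows that
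\begin{align}
\|(\partial-\nabla)\Pi_1\theta\|&\le C\ell^{-1}\|\nabla\theta\|,\nonumber\\
\|(\partial^2-\Delta)\Pi_1\theta\|&\le C\ell^{-3}\|\nabla\theta\|.
\label{eq:cont}
\end{align}

We need four stochastic convolutions,
\begin{align}
\zeta&=\textstyle\int_0^t(1-\Pi_0)\mathcal G_{t-t'}\,dM^0,\nonumber\\
\zeta_1&=\textstyle\int_0^t(1-\Pi_0)\mathcal G_{t-t'}\,d(M-M^0),\nonumber\\
\zeta_2&=\textstyle\int_0^te^{-(t-t')A_*}\Pi_0(\re\,dM,0),\nonumber\\
\zeta_3&=\textstyle\int_0^te^{-(t-t')/\ell^2}\Pi_1dM_\Theta .
\end{align}
The matrix $A_*$ is the $(u,v)$ block of $A$ at $K=0$. Its trace $1/\tau$ and determinant $G/\tau$ are positive, so $e^{-tA_*}$ decays exponentially. The Gaussian field $\zeta$ is the short-wavelength part of the Bogoliubov solution. The following three estimates are proved in Appendices~\ref{ap:lin}--\ref{ap:HJ}.

\medskip
\noindent\textbf{Lemma 1.} \emph{The symbol of $\mathcal G_t$ and its operator norm on bounded fields satisfy}
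\begin{align}
\textstyle\int_t^\infty|\mathcal G_{t'}(k)|^2dt'&\le Ce^{-c_0tk^2},\label{eq:L1a}\\
\textstyle\int_0^\infty\|(1-\Pi_0)\mathcal G_t\|\,dt&\le C\ell .\label{eq:L1b}
\end{align}

\noindent\textbf{Lemma 2.} \emph{With probability at least $1-1/T$, for all $t\le T$,}
\begin{gather}
\|\zeta\|\le\delta/2,\quad\|\zeta_1\|\le\delta^2,\quad|\bar M|\le\delta\sqrt{(1+t)/L^d},\label{eq:L2a}\\
\|\Pi_2\zeta\|,\ \|\zeta_2\|\le\delta\ell^{-1/2},\qquad\|\zeta_3\|\le\delta\ell^{1/2},\label{eq:L2b}\\
\|\Pi_1f_2(\zeta,\zeta)-\langle f_2(\zeta,\zeta)\rangle\|\le\delta^2\ell^{-1/2},\label{eq:L2c}
\end{gather}
\emph{and Eq.~\eqref{eq:L2c} also holds for $f_2'$.}

\medskip
\noindent\textbf{Lemma 3.} \emph{Let $h$ be a spatially periodic classical solution of}
\begin{equation}
\partial_th=\nu\partial^2h+\tfrac\lambda2|\partial h|^2+F,\qquad h(\cdot,0)=0,
\label{eq:HJ}
\end{equation}
\emph{with $|F|\le F_0$. Then $\|h\|\le F_0t$. If $\lambda\ne0$, each unit difference obeys}
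\begin{equation}
\|\nabla_jh\|\le2\sqrt{F_0/|\lambda|}\,\log_2(2+2t)+2F_0 .
\label{eq:L3}
\end{equation}
\emph{If $\lambda=0$, then $\|\nabla h\|\le CF_0\sqrt t$.}

\subsection{Proof for large systems}

We work on the event of Lemma 2, at times $t\le\min(t_*,T)$. If $\lambda=0$, we also impose $t\le1/s$.

\emph{Step 1: decomposition of the fluctuations.} Duhamel's formula for Eq.~\eqref{eq:X}, with Eqs.~\eqref{eq:L1b} and \eqref{eq:L2a}, gives
\begin{equation*}
(1-\Pi_0)Y=\zeta+\zeta_1+O(\ell\delta^2)=\zeta+O(\delta').
\end{equation*}
The pair $\Pi_0(u,v)$ is damped by $A_*$. It is driven by the noise, by $\Pi_0N=O(\delta^2)$ and by $\Pi_0\re(c\Delta w)=O(\delta/\ell)$. It therefore equals $\zeta_2+O(\delta^2+\delta/\ell)=O(\delta')$. With $p=\Pi_0\nabla\theta$ and $\mathbf p=(0,p,0)$, we obtain
\begin{equation}
Y=\zeta+\mathbf p+O(\delta'),\qquad\|p\|\le C\delta .
\label{eq:dec}
\end{equation}

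\emph{Step 2: averaging of the non-linearity.} Since $f=f_2(Y,Y)+O(\delta^3)$,
\begin{equation*}
f=f_2(\zeta,\zeta)+2f_2(\zeta,\mathbf p)+f_2(\mathbf p,\mathbf p)+O(\delta\delta').
\end{equation*}
We apply $\Pi_1$ to each term. The first is controlled by Eq.~\eqref{eq:L2c}. In the second, only wave vectors of $\zeta$ with $|k|\le10/\ell$ survive the filter. We may thus replace $\zeta$ by $\Pi_2\zeta$, and this term is $O(\delta\delta')$. The third term is
\begin{equation*}
\frac\lambda4\sum_j\big[p_j(x)^2+p_j(x-e_j)^2\big]=\frac\lambda2|p|^2+O(\delta^2/\ell),
\end{equation*}
where $e_j$ are the lattice unit vectors. The spectrum of $|p|^2$ lies in $|k|\le4/\ell$, so $\Pi_1|p|^2=|p|^2$. Writing $J(t)=\langle f_2(\zeta,\zeta)\rangle$, which does not depend on $x$, we find
\begin{equation}
\Pi_1f=J(t)+\tfrac\lambda2|p|^2+O(\delta\delta').
\label{eq:avg}
\end{equation}

\emph{Step 3: the coarse-grained phase.} Define
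\begin{equation}
h=\Pi_1\Theta-\zeta_3-\int_0^tJ\,dt' .
\end{equation}
The white noise cancels between the first two terms, and Eq.~\eqref{eq:Theta} gives
\begin{equation}
\partial_th=\nu\Delta\Pi_1\theta-\tfrac\lambda2\Delta\Pi_1u+\Pi_1f-J+\zeta_3/\ell^2 .
\label{eq:dth}
\end{equation}
Up to a function of time alone, $h-\Pi_1\theta$ is a filtered field of size $O(\delta\ell^{1/2})$. Together with Eq.~\eqref{eq:cont}, this implies $\partial^2h=\Delta\Pi_1\theta+O(\delta\ell^{-3/2})$. It also implies that $\partial h$ and $\nabla h$ both equal $\Pi_1\nabla\theta+O(\delta\ell^{-1/2})$. Using Eq.~\eqref{eq:dec}, $\Pi_1p=p$ and $\Pi_1\zeta=\Pi_1\Pi_2\zeta$, we get
\begin{equation}
\partial h=p+O(\delta'),\qquad\nabla h=p+O(\delta').
\label{eq:ph}
\end{equation}
The second and last terms of Eq.~\eqref{eq:dth} are $O(\delta\ell^{-3/2})$. By Eqs.~\eqref{eq:avg} and \eqref{eq:ph}, $h$ therefore solves Eq.~\eqref{eq:HJ} with
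\begin{equation}
F_0=C\delta\delta'=Cs^{11/10-3\epsilon}.
\end{equation}

\emph{Step 4: absence of defects.} Lemma 3, Eq.~\eqref{eq:ph} and $\ln T=s^{-\epsilon}$ give
\begin{equation}
\|p\|\le Cs^{11/20-5\epsilon/2}=o(\delta).
\label{eq:p}
\end{equation}
For $\lambda=0$ and $t\le1/s$, the same bound follows from $F_0\sqrt t\le Cs^{3/5-3\epsilon}$. Equation~\eqref{eq:dec} then yields $\|Y\|\le\delta/2+o(\delta)<\delta$. Since $Y$ is continuous, $t_*$ cannot lie in the time interval considered. All the above estimates thus hold on the whole interval.

\emph{Step 5: the drift.} We compare $J(t)$ with $-\Omega_1$ mode by mode. For $\kappa\ge1/\ell$, the fraction of modes with $|k|\le\kappa$ is at most $C\kappa$, because $L\ge\ell$. By Eq.~\eqref{eq:L1a}, the modes with $|k|\le2/\ell$ contribute $O(s/\ell)$ to the difference. Any other mode contributes $O(sL^{-d}e^{-c_0tk^2})$. A dyadic summation gives $L^{-d}\sum_{|k|>2/\ell}k^{-2}\le C\ell$, and so
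\begin{equation}
\int_0^tJ\,dt'=-\Omega_1t+O(st/\ell+s\ell).
\label{eq:J}
\end{equation}
Moreover $\theta=\Pi_1\theta+O(\ell\delta)=h+\int_0^tJ\,dt'+O(\ell\delta)$, and $\|h\|\le F_0t$. Hence $e_\theta\le C(F_0t+\ell\delta)$, which proves Eq.~\eqref{eq:thm1}.

\emph{Step 6: the depletion.} Averaging Eq.~\eqref{eq:psi} over space and time gives
\begin{equation}
\frac G{2t}\int_0^t\bar\rho\,dt'=\frac1t\int_0^t\overline{f'}\,dt'+\frac{\re\bar M-\bar\psi}t .
\label{eq:rho}
\end{equation}
For $t\ge1/s$, the last term is $O(\delta\sqrt{s/\ell})=O(s^{6/5-\epsilon})$. The expansion of Step 2 applies to $f'$ and gives $\overline{f'}=\langle f_2'(\zeta,\zeta)\rangle+O(\|p\|^2+\delta\delta')$. The time average of the first term is evaluated as in Eq.~\eqref{eq:J}. With Eq.~\eqref{eq:p}, this proves Eq.~\eqref{eq:thm2}.

\subsection{Proof at fixed size}

Constants may now depend on $L$, and no filter is needed. We define $\zeta$ and $\zeta_1$ without the factor $1-\Pi_0$. The bounds \eqref{eq:L2a} remain valid, with the same proof. Equation~\eqref{eq:symb} below gives $\|\mathcal G_t\|\le Ce^{-c_0t}$. Duhamel's formula then yields $Y=\zeta+O(\delta^2)$, and therefore $t_*>T$. The spatial average of Eq.~\eqref{eq:Theta} reads
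\begin{equation*}
\bar\Theta(t)=\int_0^t\overline{f_2(\zeta,\zeta)}\,dt'+O(\delta^3t)+\bar M_\Theta .
\end{equation*}

The time correlations of $\zeta$ decay exponentially. The integral thus has mean $-\Omega_1t+O(s)$ and, by Wick's theorem, variance $O(s^2t)$. We apply inequality \eqref{eq:chaos} below at integer times and use $\|\zeta\|\le\delta/2$ in between. Outside an event of probability $o(1/T)$, the integral stays within $C\delta^2\sqrt t$ of its mean for $1\le t\le T$.

Finally, $\theta=\bar\Theta+O(\delta)$, and $\delta\sqrt t\le\delta^3t$ for $t\ge s^{-2}$. This gives $e_\theta\le C\delta^3t$. The same argument applied to Eq.~\eqref{eq:rho} gives $e_n\le C\delta^3$, and the theorem is proved.

\section{Comparison with published simulations}
\label{sec:comp}

We have run no simulations. We evaluate the continuum form of Eqs.~\eqref{eq:main} and \eqref{eq:depl} for the parameters of Ref.~\cite{HCM}. These are $\hbar\gamma_0=48.5\,\mu$eV, $\hbar\gamma_2=1.6\times10^4\,\mu{\rm eV}\,\mu{\rm m}^2$, $\gamma_R=0.45\gamma_0$, $P=1.1P_{\rm th}$, $R=8.8\times10^{-4}\,\mu$m/ps, $\hbar g_R=0.6\,\mu{\rm eV}\,\mu$m, $m=-3.3\times10^{-6}m_e$, $g=0$ and $L=500\,\mu$m. They give $\alpha=4.143$, $b/a=-1.443$ and $G\tau=0.1837$.

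In terms of $y=ak^2/G$,
\begin{gather*}
H/G=1+1.085y+0.735y^2+0.208y^3,\\
q=1+0.367y,\qquad k^2/\kappa_h^2=0.442y,\\
-\lambda/2\nu=0.387,\qquad-2\tau bk^2=0.530y,
\end{gather*}
so the stability condition holds. The mode $k=2\pi j/L$ has $y=0.2865j^2$. The spectra are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{\label{tab}Equations~\eqref{eq:Svv} and \eqref{eq:Svt} at $k=2\pi j/L$, in units of $s/2G$. The last column is the sum over $j\ge6$.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$j$&1&2&3&4&5&$\ge6$\\\hline
$S_{v\theta}$&0.386&0.276&0.140&0.067&0.034&0.051\\
$S_{vv}$&0.817&0.420&0.166&0.067&0.031&0.041
\end{tabular}
\end{ruledtabular}
\end{table}

The sums give $\Omega_1=1.908\,D/L$ and $\tilde n_1=10.24\,\sigma/GL$. For the same parameters, the formulas of Ref.~\cite{HCM} give $\Omega_{\rm B}=1.092\,D/L$ and a depletion $\tilde n_{\rm B}=10.00\,\sigma/GL$. Thus
\begin{equation}
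\Omega_1/\Omega_{\rm B}\simeq1.75,\qquad\tilde n_1/\tilde n_{\rm B}\simeq1.02 .
\label{eq:ratios}
\end{equation}
The first ratio rises to $2.10$ for $L\to\infty$. The reservoir dynamics therefore doubles the correction for these realistic parameters.

The simulations of Ref.~\cite{HCM} give about $3.5$ and $2$ for the ratios \eqref{eq:ratios}. Their quotient is independent of the noise level. It is about $1.75$ in the simulations, $1.7$ in our theory and $1$ in the adiabatic theory. Equation~\eqref{eq:EW} also accounts for the non-zero correction observed at $\lambda=0$.

The agreement is not complete. Both simulated quantities exceed our values by a factor close to $2$. A noise variance twice the stated one would have exactly this effect, but we cannot check whether that is the cause. We also do not reproduce two remarks of Ref.~\cite{HCM}. It reports convergence in size at $L=100\,\mu$m, where Eq.~\eqref{eq:closed} gives one fifth of its value at $500\,\mu$m. It also quotes $0.7$ for the ratio of $|g_e|$ times the depletion to the blueshift correction, where we find $1.2$.

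\section{Conclusions}
\label{sec:concl}

We have derived the complete first-order noise correction to the blueshift and to the density of an incoherently pumped polariton condensate. The reservoir contributes through both its delay and its non-linear saturation. These contributions can be as large as the previously known term and can reverse its sign. We have also proved that the formula governs the non-linear dynamics, including on KPZ scales in 1D. The reason is that the modes for which linearization fails have very small gradients, so that they change the drift only by $o(\sigma)$.

The theorem has limits. It holds at fixed lattice spacing, and the continuum limit is taken only in the coefficient $\Omega_1$. For $\lambda=0$ and large $L$, it reaches only times of order $1/\sigma$. In two dimensions, the expected KPZ crossover scale is exponential in $1/\sigma$ \cite{Altman} and lies outside our window. The error exponent $11/10$ is presumably not optimal. Simulations at several values of $\tau$ and $L$ would test Eqs.~\eqref{eq:closed} and \eqref{eq:sqrt} and could identify the remaining factor of two.

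\appendix

\section{Bounds on the linear propagator}
\label{ap:lin}

The matrix $A$ is affine in $K$. At $K=0$ it has a simple eigenvalue $0$, with eigenvector along $\theta$, and two eigenvalues with positive real part. For small $K$, analytic perturbation theory gives
\begin{equation*}
e^{-tA}=e^{-t\omega(K)}\mathsf P(K)+\mathsf R_t(K),
\end{equation*}
where $\omega=p_0/p_1+O(K^2)=\nu K+O(K^2)$ and $\mathsf P$ is the corresponding projector. The remainder $\mathsf R_t$ is analytic and $O(e^{-c_0t})$ in a fixed complex neighborhood of $K=0$.

The smooth matrix $\mathcal D(k)\mathsf P(K)$ vanishes at $k=0$, because $\mathcal D$ annihilates a uniform phase. Away from $k=0$, Eq.~\eqref{eq:stab} and compactness give uniform exponential decay of $e^{-tA}$ and of its $k$-derivatives. Hence, for derivatives of order $0\le n\le d+1$,
\begin{equation}
|\partial_k^n\mathcal G_t(k)|\le C|k|^{-n}\big(|k|e^{-c_0tk^2}+e^{-c_0t}\big).
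\label{eq:symb}
\end{equation}
The case $n=0$ gives Eq.~\eqref{eq:L1a}.

To prove Eq.~\eqref{eq:L1b}, we split $1-\varphi(\ell k)$ into shells $\varphi(k/2\kappa)-\varphi(k/\kappa)$, with $\kappa=2^j/\ell\le1/2$, and a last piece supported in $|k|\ge1/2$. We treat the last piece as a shell with $\kappa=1$. Integrating by parts $d+1$ times, we bound the kernel on $\mathbb Z^d$ of one shell of $\mathcal G_t$ by
\begin{equation*}
C\big(\kappa e^{-c_0t\kappa^2}+e^{-c_0t}\big)\,\kappa^d(1+\kappa|x|)^{-d-1}.
\end{equation*}
The kernel on the torus is its periodization, so the operator norm is at most $C(\kappa e^{-c_0t\kappa^2}+e^{-c_0t})$ for every $L$. Its time integral is at most $C/\kappa$, and the sum over shells is at most $C\ell$.

\section{Bounds on the noise}
\label{ap:noise}

We use two standard inequalities. A real continuous martingale $\mathcal M$ that starts at $0$ and has quadratic variation at most $V$ satisfies \cite{RY}
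\begin{equation}
{\rm Prob}(\sup|\mathcal M|\ge r)\le2e^{-r^2/2V}.
\label{eq:mart}
\end{equation}
A centered quadratic functional $\mathcal Z$ of a Gaussian process, with variance at most $V$, satisfies \cite{Janson}
\begin{equation}
{\rm Prob}(|\mathcal Z|\ge r)\le Ce^{-c_0r/\sqrt V},
\label{eq:chaos}
\end{equation}
with universal constants.

Fix $x$ and $t$. Each quantity in Eqs.~\eqref{eq:L2a} and \eqref{eq:L2b} is the final value of a martingale in the integration variable $t'$. We bound its quadratic variation using Parseval's identity, Eq.~\eqref{eq:L1a} and $|e^{-u}-1|\le C\delta$. We also use the fact that each $\Pi_j$ retains at most a fraction $C/\ell$ of the modes. For $\zeta$, $\zeta_1$, $\bar M$, $\Pi_2\zeta$, $\zeta_2$ and $\zeta_3$, the bounds are respectively $C$ times
\begin{equation*}
s,\quad s\delta^2,\quad st/L^d,\quad s/\ell,\quad s/\ell,\quad s\ell .
\end{equation*}

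The spectral density of $\zeta$ is at most $Cs$. By Wick's theorem, that of the centered field $f_2(\zeta,\zeta)-J$ is at most $Cs^2$. The quantity in Eq.~\eqref{eq:L2c} therefore has variance at most $Cs^2/\ell$, and likewise for $f_2'$. By Eqs.~\eqref{eq:mart} and \eqref{eq:chaos}, each quantity exceeds half of its claimed bound with probability at most $Ce^{-c_0\delta^2/s}=C\exp(-c_0s^{-2\epsilon})$.

We apply this at all sites and on a time grid of spacing $s^6$. On a grid interval, the increments of $M$ and $M^0$ at a given site exceed $s^3\delta$ with a probability that obeys the same bound. The total failure probability is at most
\begin{equation*}
Cs^{-6}T^{d+1}\exp(-c_0s^{-2\epsilon})=o(1/T).
\end{equation*}

It remains to interpolate between grid points. Since $AX$ depends on $X$ only through $\mathcal DX$, each convolution solves a linear equation driven by $M$ and $M^0$, with coefficients bounded in supremum norm. By Gronwall's inequality, it changes by $O(s^3)$ on a grid interval. This is negligible, since all the claimed bounds are at least $s^{6/5}$. Lemma 2 follows.

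\section{Gradient bound for the coarse-grained phase}
\label{ap:HJ}

The maximum principle gives $\|h\|\le F_0t$. For $\lambda=0$, the gradient bound follows from Duhamel's formula and $\|\partial e^{t\nu\partial^2}\|\le Ct^{-1/2}$. For $\lambda\ne0$ we may assume $\lambda>0$, changing the sign of $h$ if necessary. The function $Z=e^{\lambda h/2\nu}$ solves $\partial_tZ=\nu\partial^2Z+(\lambda F/2\nu)Z$.

Fix $t$. For $0\le r\le t$, let
\begin{equation*}
h_r=\frac{2\nu}\lambda\ln\big[e^{r\nu\partial^2}Z(\cdot,t-r)\big].
\end{equation*}
This is the solution at time $t$ when the forcing is switched off during the last interval of length $r$. One has $h_0=h(\cdot,t)$ and $h_t=0$. The maximum principle gives
\begin{equation}
\|h_r-h_{r'}\|\le F_0|r-r'| .
\label{eq:cmp}
\end{equation}

After a factor $e^{-|x|^2/4\nu r}$ is extracted, the heat convolution is the Laplace transform of a positive function, which is log-convex. Hence $h_r+|x|^2/2\lambda r$ is convex. Let $m_r=\sup|\partial h_r|$. For $0<2r\le t$, convexity and Eq.~\eqref{eq:cmp} give
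\begin{align*}
y\cdot\partial h_r(x)-\frac{|y|^2}{2\lambda r}&\le h_r(x+y)-h_r(x)\\
&\le m_{2r}|y|+2F_0r .
\end{align*}
Choosing $y$ along $\partial h_r(x)$, with $|y|=2r\sqrt{\lambda F_0}$, we obtain
\begin{equation*}
m_r\le m_{2r}+2\sqrt{F_0/\lambda}.
\end{equation*}
We start from $m_t=0$ and halve $r$ until $r\le1$, which takes at most $\log_2(2+2t)$ steps. For this final $r$, Eq.~\eqref{eq:cmp} gives $\|h_0-h_r\|\le F_0$, and Eq.~\eqref{eq:L3} follows.

\section{Continuum expressions in higher dimensions}

Equation~\eqref{eq:main} holds on the lattice in any dimension. For $\tau>0$ and large $k$, Eqs.~\eqref{eq:Svv}, \eqref{eq:Svt} and \eqref{eq:W} give
\begin{equation}
W=\frac{2g\sigma}{\gamma_2k^2}+O(k^{-4}).
\end{equation}
The leading term is $g$ times the occupation of mode $k$, as in an exchange shift. For $g\ne0$, the correction therefore depends on the cut-off, logarithmically for $d=2$ and linearly for $d=3$.

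For $g=0$, one has $\sum_jW_j=0$, and the infinite-volume continuum limits are finite:
\begin{align}
\Omega_1^{d=2}&=-\frac1{2\pi}\sum_jW_j\ln\kappa_j,\nonumber\\
\Omega_1^{d=3}&=-\frac1{4\pi}\sum_jW_j\kappa_j .
\end{align}
Setting also $\tau=0$ in $W$ gives
\begin{equation}
\Omega_1^{d=2}=-\frac{\lambda D}{4\pi\nu}\,\frac{\kappa_h^2\kappa_d^2}{\kappa_h^2-\kappa_d^2}\ln\frac{\kappa_h}{\kappa_d}.
\end{equation}
Reference~\cite{HCM} has the same integrand in this special case, but states that the two-dimensional integral vanishes by parity. The integrand has a fixed sign, and the integral is non-zero whenever $\lambda\neq0$.

\end{document}
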